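\documentclass[10pt,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\clip}{\operatorname{clip}}

\begin{document}
\title{Distribution-free Analysis of $\ell_1$-norm\\ Support Vector Machines on Random Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Efficient methods for sparse classification are usually analyzed under a margin condition or a model for the data. We show that neither is needed if the $s$ relevant features sit at random positions among the $d$ observed ones. For every distribution on $\R^d$, all weights, and arbitrary misclassifications, an $\ell_1$-norm support vector machine over an explicit dictionary comes within $\eps$ of the error of the true classifier. It uses $(s/\eps)^{\widetilde O(1/\eps^2)}\log d$ samples and, for fixed $\eps$, time $d^{\widetilde O(1/\eps^2)}$. For statistical query algorithms both exponents are optimal up to logarithmic factors, already on Gaussian data. For binary features and correct labels the exponents drop to $O(\log^2(1/\eps))$. The proofs use noise sensitivity, concentration functions and Poisson approximation.
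\end{abstract}

\section{Introduction}

\subsection{Support Vector Machines}

A support vector machine (SVM) \cite{CV} learns from points $x_1,\dots,x_m\in\R^d$ with labels $y_i\in\{-1,+1\}$ by minimizing the hinge loss. If few features are expected to matter, one constrains the $\ell_1$-norm of the coefficients \cite{BM}. In the formulation of Zhu, Rosset, Hastie and Tibshirani \cite{ZRHT}, one fixes a finite dictionary $\Phi$ of functions on $\R^d$, writes $G_w=\sum_{\varphi\in\Phi}w_\varphi\varphi$, and solves the linear program
\begin{equation}\label{eq:svm}
\min_{w\in\R^\Phi}\ \sum_{i=1}^m[1-y_iG_w(x_i)]_+\quad\text{subject to}\quad\|w\|_1\le R.
\end{equation}
We call \eqref{eq:svm} the $\ell_1$-SVM over $\Phi$.

\subsection{Sparse classifiers and the distribution of the data}

Kolleck and Vyb\'\i ral \cite{KV}, building on \cite{PV}, analyzed \eqref{eq:svm} for the dictionary of coordinates. They proved that $O(s\log d)$ isotropic Gaussian points determine an $s$-sparse classifier to any fixed accuracy. They asked what happens for other distributions and for misclassified points. Noise and sharper rates have since been treated for Gaussian data \cite{GS,MM} and for isotropic log-concave data \cite{ZSA}.

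Much less is known for general distributions. Learning sparse linear classifiers in polynomial time from $\poly(s,\log d)$ samples is the problem of \emph{attribute-efficient learning} \cite{Lit,Blum}. Even for decision lists, the distribution-free algorithm of \cite{KS} needs $2^{\widetilde O(s^{1/3})}\log d$ samples. Polynomial dependence on $s$ was obtained in \cite{LS} for distributions on the cube that are close to uniform.

With arbitrary misclassifications, called the \emph{agnostic} setting, it is hard under standard assumptions even to beat random guessing \cite{Dan,Tie}. The optimal error can be approached within $\eps$ in time $d^{\poly(1/\eps)}$ for special distributions, among them Gaussians \cite{KKMS}, product distributions \cite{BOW}, and permutation invariant distributions on the cube \cite{Wim}. Faster algorithms with weaker error guarantees were found recently for the uniform distribution on the cube \cite{CKSV,Hyp}.

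For linear regression, Chandrasekaran, Meka and Stavropoulos \cite{CMS} showed that assumptions on the design can be traded for a random support. Their method preconditions a least squares problem. It does not apply to classification under a general distribution, where a small mean square error says nothing about signs.

\subsection{Main results}

We show that a random support removes all assumptions on the data in classification as well. The distribution and the nonzero weights are arbitrary and unknown. Only the positions of the weights are random. The labels may be corrupted by an adversary who knows these positions.

Theorem \ref{theo:main} states that an $\ell_1$-SVM then comes within $O(\eps)$ of the error of the true classifier, from $(s/\eps)^{\widetilde O(1/\eps^2)}\log d$ samples. For each fixed $\eps$ it runs in polynomial time and is attribute-efficient. The features may be dependent, discrete or without moments, and no margin or condition number appears. The exponent is the one that Gaussian data already force on statistical query algorithms (Proposition \ref{prop:lower}). Theorem \ref{theo:binary} lowers it to $O(\log^2(1/\eps))$ for binary features and almost correct labels. To our knowledge, these are the first such guarantees that hold for every distribution.

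The starting point is to exchange the roles of the data and the classifier. For a \emph{fixed} point $x$, the entries of $x$ at random positions are independent. Hence the true label is a threshold of a sum of independent variables, whatever the law of $x$ is. Two new results turn this into algorithms. Theorem \ref{theo:blocks} shows that the unknown weights can be replaced by about $\eps^{-2}\log s$ block averages. Theorem \ref{theo:hinge} constructs polynomials of degree $O(\log^2(1/\eps))$ with small hinge loss under every biased product measure.

\subsection{Organization}

Section \ref{sec:2} describes the model and the dictionary, and derives the main theorem from three ingredients. These are proved in Section \ref{sec:3}. Section \ref{sec:4} treats binary features, Section \ref{sec:5} contains the lower bound, and Section \ref{sec:6} lists what remains open.

\subsection{Notation}

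We write $[n]=\{1,\dots,n\}$ and $[t]_+=\max(t,0)$. We put $\sgn(t)=1$ for $t\ge0$ and $\sgn(t)=-1$ otherwise, and $\clip_B(t)$ is the point of $[-B,B]$ nearest to $t$. Throughout, $0<\eps<1/2$. The letter $C$ and the symbol $O(\cdot)$ denote absolute constants, and $\widetilde O$ also hides logarithmic factors. Running times omit a factor polynomial in the bit length of the data.

The concentration function of a random variable $S$ is $Q(S,\tau)=\sup_z\P(z\le S\le z+\tau)$. We use Esseen's inequality \cite{Ess}: if the $X_j$ are independent, $X_j'$ are independent copies and $\tau>0$, then
\begin{equation}\label{eq:esseen}
Q\Bigl(\sum_jX_j,\tau\Bigr)\le C\Bigl(\sum_j\E\min\bigl\{1,(X_j-X_j')^2/\tau^2\bigr\}\Bigr)^{-1/2}.
\end{equation}

\section{$\ell_1$-norm support vector machines on random supports}\label{sec:2}

We work in the following setting. The learner knows only $d$, $s$ and $\eps$.

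\medskip
\noindent\framebox{\parbox{0.96\columnwidth}{
{\bf Standing assumptions:}
\begin{enumerate}
\item[(i)] $\mu$ is any probability measure on $\R^d$, $d\ge2$.
\item[(ii)] $a\in\R^s$ and $\theta\in\R$ are arbitrary, $1\le s\le d$.
\item[(iii)] The positions $\sigma_1,\dots,\sigma_s$ are independent and uniform on $[d]$. The true classifier is
\[F_\sigma(x)=\sgn\Bigl(\sum_{j=1}^sa_jx_{\sigma_j}-\theta\Bigr).\]
\item[(iv)] Given $\sigma$, the training pairs are i.i.d.\ with a law $P_\sigma$ on $\R^d\times\{-1,+1\}$. Its first marginal is $\mu$. Otherwise it is arbitrary and may depend on $\sigma$.
\item[(v)] We write $\err(h)=P_\sigma(h(x)\ne y)$, $\opt=\err(F_\sigma)$ and $H(w)=\E_{P_\sigma}[1-yG_w(x)]_+$.
\end{enumerate}}}
\medskip

Given $\Phi$, $R$ and $m$, let $\hat w$ solve \eqref{eq:svm}. On $m$ further training pairs, choose $\hat t\in\R$ so that
\[\hat h=\sgn(G_{\hat w}-\hat t\,)\]
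makes the fewest errors. This $\hat h$ is the output. The first ingredient is standard.

\begin{lemma}\label{lem:svm}
Fix $\sigma$, a radius $R\ge1$, and a dictionary of functions with values in $[-1,1]$. For every $w$ with $\|w\|_1\le R$,
\[\E\bigl[\err(\hat h)-H(w)/2\bigr]_+\le CR\sqrt{\log(2|\Phi|)/m}.\]
\end{lemma}

Since $H(w)\le2\opt+\|G_w-F_\sigma\|_{L_1(\mu)}$, we need a dictionary that approximates $F_\sigma$ for most $\sigma$. There are two obstacles: the weights are unknown, and the positions are unknown.

To deal with the weights, fix an integer $V\ge2$ and define
\[b_1=V,\qquad b_{k+1}=b_k+\lfloor b_k/V\rfloor .\]
Let $K\ge1$ be minimal with $n_0:=V^4+b_1+\dots+b_K\ge s$. Since $1+\frac1{2V}\le b_{k+1}/b_k\le1+\frac1V$, we have $K=O(V\log(2s))$ and $n_0=O(V^4+s)$. Split $[n_0]$ into $V^4$ singletons followed by consecutive blocks $B_1,\dots,B_K$ of sizes $b_1,\dots,b_K$. Put $n=2n_0$ and split both halves of $[n]$ in this way.

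\begin{theo}\label{theo:blocks}
Let $c=(\alpha^+,-\alpha^-)\in\R^n$, where $\alpha^+,\alpha^-\in\R^{n_0}$ are nonnegative and nonincreasing. Let $\bar c$ arise from $c$ by averaging on every block. For all i.i.d.\ real random variables $\xi_1,\dots,\xi_n$ and all $\theta\in\R$,
\[\P\bigl(\sgn(\langle c,\xi\rangle-\theta)\ne\sgn(\langle\bar c,\xi\rangle-\theta)\bigr)\le\frac{C\log V}{\sqrt V}.\]
\end{theo}

Geometric blocks go back to Birg\'e's histograms for monotone densities \cite{Bir}. Here $\bar c$ need not be close to $c$ in any norm, and $\langle c,\xi\rangle$ may have atoms.

The next statement deals with the positions. It combines Peres' theorem on noise sensitivity \cite{Per}, in the form of \cite{BOW}, with the $L_1$ truncation used in \cite{FKV,PSW}.

\begin{theo}\label{theo:degree}
Let $t=\lceil\eps^{-2}\rceil$ and $D=\lceil t\log(1/\eps)\rceil$. There are numbers $\beta_T$, indexed by the sets $T\subset[n]$ with $|T|\le D$ and depending only on $n$ and $\eps$, with $\sum_T|\beta_T|\le(2n+1)^D$ and the following property. If $\rho_1,\dots,\rho_n$ are independent and $f(\rho)=\sgn(\sum_jg_j(\rho_j)-\theta)$ for real functions $g_j$, then
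\[\E\Bigl|f-\sum_T\beta_T\,\E[f\mid\rho_T]\Bigr|\le3\eps .\]
\end{theo}

We can now define the dictionary. Choose $V=O(\eps^{-2}\log^2(1/\eps))$ so that the bound in Theorem \ref{theo:blocks} is at most $\eps$. Take $D$ from Theorem \ref{theo:degree}, and put $R=(2n+1)^D$ and $M=\lceil R^2/\eps^2\rceil$. For $\rho\in[d]^n$ write
\[f_{c,\theta}(x,\rho)=\sgn\Bigl(\sum_{j=1}^nc_jx_{\rho_j}-\theta\Bigr).\]
The pairs $(c,\theta)$ with $c$ constant on every block form a linear space $\mathcal V$ of dimension $v=2(V^4+K)+1$.
\begin{enumerate}
\item Draw $N=\lceil Cv\eps^{-1}\log(1/\eps)\rceil$ independent pairs $(x,\rho)$, with $x\sim\mu$ and $\rho$ uniform on $[d]^n$. For every sign pattern that some $f_{c,\theta}$ with $(c,\theta)\in\mathcal V$ takes on these pairs, put one such $(c,\theta)$ into a list $\mathcal L$.
\item Draw independent uniform $\pi^1,\dots,\pi^M\in[d]^n$.
\item Let $\Phi$ consist of the functions $f_{c,\theta}(\cdot,\rho)$, where $(c,\theta)\in\mathcal L$ and $\rho$ differs from some $\pi^i$ in at most $D$ places.
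\end{enumerate}
Thus $\Phi$ consists of sparse linear classifiers, and no labels are used to build it.

\begin{theo}\label{theo:main}
Under the Standing assumptions, the $\ell_1$-SVM over this dictionary, with $m=\lceil R^2\eps^{-2}\log(2|\Phi|)\rceil$, satisfies
\[\E\bigl[\err(\hat h)-\opt\bigr]_+\le C\eps .\]
The expectation is over $\sigma$, the dictionary and the training pairs. The number of samples and the running time are at most
\[(s/\eps)^{O(\eps^{-2}\log(1/\eps))}\log d\qquad\text{and}\qquad2^{\poly(1/\eps)}\,d^{O(\eps^{-2}\log^3(1/\eps))}.\]
\end{theo}

\begin{remark}\label{rem:main}
\begin{enumerate}
\item Run with $\eps\delta/C$ in place of $\eps$, the method gives $\err(\hat h)\le\opt+\eps$ with probability $1-\delta$, by Markov's inequality.
\item If $s^2\le d$, the positions are distinct with probability at least $1/2$. Conditioning on this event at most doubles the bound. The theorem therefore covers a uniformly random support of size $s$, with the weights assigned in random order.
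\item If $s^2\le d$ and $\mu$ is invariant under permutations of the coordinates, the quantity $\Delta(\sigma)$ in \eqref{eq:Delta} below is the same for all injective $\sigma$. Then $\hat h$ competes with the \emph{best} $s$-sparse linear classifier, with no randomness in the support.
\item The weights cannot be allowed to depend on $\sigma$. Let $x$ consist of equally many copies of each coordinate of a vector $z\in\R^r$. With probability $0.99$, a random support of size $O(r\log r)$ meets all $r$ coordinates. Weights chosen afterwards realize any linear classifier of $z$, which is the hard problem of \cite{Dan,Tie}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put
\begin{equation}\label{eq:Delta}
\Delta(\sigma)=\E_\Phi\min_{\|w\|_1\le R}\|G_w-F_\sigma\|_{L_1(\mu)} .
\end{equation}
By Lemma \ref{lem:svm} and the choice of $m$, the conditional expectation of $[\err(\hat h)-\opt]_+$ given $\sigma$ is at most $\Delta(\sigma)/2+C\eps$. We show that $\E\Delta(\sigma)\le10\eps$.

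Sort the positive and the negative entries of $a$ by decreasing modulus, and pad both lists with zeros to length $n_0$. This gives a vector $c$ as in Theorem \ref{theo:blocks}. Keep the positions of the nonzero weights and give fresh uniform positions to the zeros. We obtain a uniform $\rho\in[d]^n$ with $F_\sigma=f_{c,\theta}(\cdot,\rho)$.

For fixed $x$, the variables $\xi_j=x_{\rho_j}$ are i.i.d. Theorem \ref{theo:blocks}, integrated over $x\sim\mu$, gives
\[\P_{x,\rho}\bigl(f_{c,\theta}\ne f_{\bar c,\theta}\bigr)\le\eps .\]

The functions $f_{c',\theta'}$ with $(c',\theta')\in\mathcal V$ form a class of VC dimension at most $v$. Let $f$ be the function from $\mathcal L$ that agrees with $f_{\bar c,\theta}$ on the $N$ pairs of step 1. By the sample bound for consistent hypotheses \cite{BEHW}, we have $\P_{x,\rho}(f\ne f_{\bar c,\theta})\le\eps$ with probability at least $1-\eps$. Note that $f$ is independent of $\rho$ and of the $\pi^i$. Altogether,
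\begin{equation}\label{eq:list}
\E\,|F_\sigma(x)-f(x,\rho)|\le6\eps .
\end{equation}

Let $(\rho_T,\pi^i_{T^c})$ agree with $\rho$ on $T$ and with $\pi^i$ elsewhere, and define
\[G(x)=\frac1M\sum_{i=1}^M\sum_{|T|\le D}\beta_T\,f\bigl(x,(\rho_T,\pi^i_{T^c})\bigr).\]
The coefficients do not depend on $x$, so $G=G_w$ for some $w$ with $\|w\|_1\le R$. Given $f$, $x$ and $\rho$, the $M$ inner sums are independent and bounded by $R$. Their mean is $\sum_T\beta_T\E[f(x,\cdot)\mid\rho_T]$. Theorem \ref{theo:degree}, applied for each $x$, yields
\[\E\,|G(x)-f(x,\rho)|\le R/\sqrt M+3\eps\le4\eps .\]
Together with \eqref{eq:list}, this proves $\E\Delta(\sigma)\le10\eps$.

It remains to count. By the Sauer--Shelah lemma,
\[|\mathcal L|\le(eN/v)^v\le2^{\poly(1/\eps)}(2s)^{O(\eps^{-2}\log^3(1/\eps))}.\]
The list is found by adding the $N$ pairs one at a time and testing both extensions of each pattern with a linear program. Moreover, $|\Phi|\le|\mathcal L|M(nd+1)^D$ and $2n+1\le(s/\eps)^{O(1)}$. The stated bounds follow.
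\end{proof}

\section{Proofs}\label{sec:3}

\subsection{Concentration of the hinge loss}

\begin{proof}[Proof of Lemma \ref{lem:svm}]
Let $\hat H$ be the empirical hinge loss. Then $H(\hat w)-H(w)\le2\sup_{\|u\|_1\le R}|H(u)-\hat H(u)|$. By symmetrization, contraction and the maximal inequality for $2|\Phi|$ Rademacher sums \cite{LT}, this supremum has expectation at most $CR\sqrt{\log(2|\Phi|)/m}$.

If $t$ is uniform on $[-1,1]$, then for all $g\in\R$ and $y=\pm1$,
\[\P(\sgn(g-t)\ne y)=\tfrac12\bigl(1-y\clip_1(g)\bigr)\le\tfrac12[1-yg]_+ .\]
So some threshold gives error at most $H(\hat w)/2$. Given $\hat w$, the thresholds form a class of VC dimension one. Choosing $\hat t$ on fresh data therefore costs at most $C/\sqrt m$ in expectation.
\end{proof}

\subsection{Approximation from few positions}

\begin{proof}[Proof of Theorem \ref{theo:degree}]
Consider the orthogonal Hoeffding decomposition
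\[f=\sum_{U\subset[n]}f^U,\qquad f^U=\sum_{T\subset U}(-1)^{|U\setminus T|}\,\E[f\mid\rho_T].\]
Put $q=1-1/t$, and define the $\beta_T$ by expanding $\sum_{|U|\le D}q^{|U|}f^U$. Then $\sum_T|\beta_T|\le\sum_{k\le D}\binom nk2^k\le(2n+1)^D$.

Obtain $\rho'$ from $\rho$ by redrawing each coordinate independently with probability $1/t$. Then $\E[f(\rho')\mid\rho]=\sum_Uq^{|U|}f^U$. The terms with $|U|>D$ have total $L_2$-norm at most $q^D\le\eps$. It suffices to prove that $\P(f(\rho)\ne f(\rho'))\le t^{-1/2}$.

Take two independent copies of $\rho$ and assign each coordinate to one of $t$ groups at random. For $\omega\in\{\pm1\}^t$, use the first copy on the groups with $\omega_i=1$ and the second copy on the others. The value of $f$ at the resulting point is a linear threshold function $g(\omega)$. Such a function is monotone or antitone in each variable. For uniform $\omega$, the probability that flipping $\omega_i$ changes $g$ is therefore $|\E\,g(\omega)\omega_i|$. By Bessel's inequality these numbers sum to at most $\sqrt t$. Flipping a random $\omega_i$ produces a pair with the law of $(\rho,\rho')$, and the claim follows.
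\end{proof}

\subsection{Averaging of the weights}

We separate the summands at a scale adapted to the law of $\xi$. Averaging changes the sum of the small terms by a centered error of bounded variance. It may change the large terms a great deal, but it hardly changes their distribution.

\begin{proof}[Proof of Theorem \ref{theo:blocks}]
Let $S=\langle c,\xi\rangle$ and $\bar S=\langle\bar c,\xi\rangle$. The vectors $c$ and $\bar c$ have the same sum, so after changing $\theta$ we may assume that $0$ is a median of $\xi_1$. Write $c_j\xi_j=\alpha_j\zeta_j$ and $\bar c_j\xi_j=\bar\alpha_j\zeta_j$, where $\alpha_j=|c_j|$, and $\zeta_j=\xi_j$ on the first half and $\zeta_j=-\xi_j$ on the second.

\emph{1. The scale.}
For $\tau>0$ put $u(z)=\E\min\{1,z^2\xi_1^2/\tau^2\}$, and for $\tau=0$ put $u(z)=\P(z\xi_1\ne0)$. The sum $\sum_ju(\alpha_j)$ is continuous in $\tau\ge0$ and decreases to $0$. Choose $\tau=0$ if its value there is at most $V$. Otherwise choose $\tau>0$ so that it equals $V$.

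Since the median is $0$, we have $\P(|\xi_1-\xi_2|\ge z)\ge\frac12\P(|\xi_1|\ge z)$. So \eqref{eq:esseen} gives, for $\lambda\ge1$,
\begin{equation}\label{eq:window}
\P(\theta-2\lambda\tau\le S<\theta+2\lambda\tau)\le C\lambda/\sqrt V .
\end{equation}
This is also true for $\tau=0$, because the event is then empty.

In each half, let $A_k$ be the largest $\alpha_j$ in $B_k$, and let $A_{K+1}=0$. For $j\in B_k$, both $\alpha_j$ and $\bar\alpha_j$ lie in $[A_{k+1},A_k]$. Put $u_k=u(A_k)$ and $p_k=\P(A_k|\xi_1|>\tau)\le u_k$. From now on, sums over $k$ include both halves. Each $A_k$ is preceded by $V^4$ weights that are at least as large, and $b_{k+1}\le2b_k$. Hence
\begin{equation}\label{eq:uk}
u_k\le V^{-3},\qquad\sum_kb_ku_{k+1}\le V,\qquad\sum_kb_ku_k\le3V .
\end{equation}

\emph{2. The small terms.}
For $j\in B_k$ write $\zeta_j=(1-I_j)\zeta_j^0+I_j\zeta_j^1$ with three independent variables. Here $I_j$ is Bernoulli with mean $p_k$, and $\zeta_j^0$ and $\zeta_j^1$ have the law of $\zeta_j$ conditioned on $A_k|\zeta_j|\le\tau$ and on $A_k|\zeta_j|>\tau$, respectively. (If $p_k=0$, put $\zeta_j^1=0$.) Let $\sum'$ denote summation over the indices in the blocks $B_k$, and put
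\[Y=\sum_{\text{singletons}}\alpha_j\zeta_j+{\sum}'\alpha_j\zeta_j^0,\qquad
E_1={\sum}'(\bar\alpha_j-\alpha_j)\zeta_j^0,\qquad
E_2=\sum_k\sum_{j\in B_k}I_jA_k|\zeta_j^0| .\]
Then
\begin{equation}\label{eq:split}
\Bigl|S-Y-{\sum}'\alpha_jI_j\zeta_j^1\Bigr|\le E_2,\qquad
\Bigl|\bar S-Y-{\sum}'\bar\alpha_jI_j\zeta_j^1\Bigr|\le|E_1|+E_2 .
\end{equation}

If $\tau=0$, then $E_1=E_2=0$. Let $\tau>0$. The variable $E_1$ has mean zero, because the $\zeta_j^0$ in one block have the same law. Its terms are independent and bounded by $\tau$. For $j\in B_k$, using $p_k\le1/2$,
\[(\bar\alpha_j-\alpha_j)^2\,\E(\zeta_j^0)^2\le2(A_k^2-A_{k+1}^2)\,\E\bigl[\xi_1^2;\,A_k|\xi_1|\le\tau\bigr]\le2\tau^2(u_k-u_{k+1}).\]
Summation by parts, $b_{k+1}-b_k\le b_k/V$ and \eqref{eq:uk} give
\[\operatorname{Var}E_1\le2\tau^2\Bigl(2V^{-2}+\frac1V\sum_kb_ku_{k+1}\Bigr)\le3\tau^2 .\]
Similarly, $A_k\E|\zeta_j^0|\le\tau\sqrt{2u_k}$, so that
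\[\E E_2\le\tau\sum_kb_ku_k\sqrt{2u_k}\le5\tau/\sqrt V .\]
By the inequalities of Bernstein and Markov, there is $\lambda=O(\log V)$, $\lambda\ge1$, with
\begin{equation}\label{eq:errors}
\P(|E_1|+E_2>\lambda\tau)\le C/\sqrt V .
\end{equation}

\emph{3. The large terms.}
Put $h_k(z)=A_kz\,\mathbf 1\{A_k|z|>\tau\}$. For $j\in B_k$, let $W_j^+$ and $W_j^-$ be the larger and the smaller of $h_k(\zeta_j)$ and $h_{k+1}(\zeta_j)$. Both vanish if $I_j=0$. For every $\alpha\in[A_{k+1},A_k]$ we have $W_j^-\le\alpha I_j\zeta_j^1\le W_j^+$. The sums $L^\pm=\sum'W_j^\pm$ depend only on the $I_j$ and $\zeta_j^1$, so they are independent of $Y$. We claim that, in total variation,
\begin{equation}\label{eq:tv}
d_{\rm TV}(L^+,L^-)\le C/\sqrt V .
\end{equation}

Let $\nu_k$ be the law of $h_k(\zeta_j)$ restricted to $\R\setminus\{0\}$. It has mass $p_k$. Define
\[\nu=\sum_kb_k\nu_{k+1},\qquad\nu'=\sum_kb_k\nu_k .\]
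By Le Cam's inequality \cite{LC}, the law of $L^+$ is within $\sum_kb_kp_k^2\le3V^{-2}$ of the compound Poisson law whose intensity is $\nu'$ on $(0,\infty)$ and $\nu$ on $(-\infty,0)$. The same holds for $L^-$ with $\nu$ and $\nu'$ exchanged.

The difference $\nu'-\nu$ is the sum of the two measures $b_1\nu_1$ and of $\sum_k(b_{k+1}-b_k)\nu_{k+1}$. Hence both intensities have the form $(1+g)\nu+\nu''$, where $0\le g\le1/V$ and $\nu''$ is a measure of mass at most $2V^{-2}$. Removing $\nu''$ changes a Poisson process by at most $2V^{-2}$ in total variation. The Kullback--Leibler divergence between the Poisson processes with intensities $(1+g)\nu$ and $\nu$ is
\[\int\bigl((1+g)\log(1+g)-g\bigr)\,d\nu\le\frac12\int g^2\,d\nu\le\frac1{2V},\]
since $\nu$ has mass at most $V$ by \eqref{eq:uk}. Pinsker's inequality now gives \eqref{eq:tv}.

\emph{4. Conclusion.}
Put $\kappa=\lambda\tau$, and let $\eta=C/\sqrt V$ bound both \eqref{eq:errors} and \eqref{eq:tv}. By \eqref{eq:split}, outside an event of probability $\eta$ both $S$ and $\bar S$ lie in $[Y+L^--\kappa,\,Y+L^++\kappa]$. Therefore the two signs differ with probability at most
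\[\eta+\P(Y+L^+\ge\theta-\kappa)-\P(Y+L^-\ge\theta+\kappa).\]
Independence from $Y$ and \eqref{eq:tv} allow us to exchange $L^+$ and $L^-$:
\begin{align*}
\P(Y+L^+\ge\theta-\kappa)&\le\P(Y+L^-\ge\theta-\kappa)+\eta\le\P(S\ge\theta-2\kappa)+2\eta,\\
\P(Y+L^-\ge\theta+\kappa)&\ge\P(Y+L^+\ge\theta+\kappa)-\eta\ge\P(S\ge\theta+2\kappa)-2\eta .
\end{align*}
The theorem follows from \eqref{eq:window}.
\end{proof}

\section{$\ell_1$-SVM for binary features}\label{sec:4}

So far we have approximated $F_\sigma$ in $L_1$. If the labels are correct, the hinge loss asks for less, since it does not punish large values of the right sign. For binary features this gives a much smaller exponent.

For $x\in\{0,1\}^d$ let $p(x)$ be the fraction of ones in $x$. Group the points with $0<p(x)<1$ by the integer parts of $\log_{1+1/s}p(x)$ and $\log_{1+1/s}(1-p(x))$. Let the two constant vectors form groups of their own. Both integer parts are monotone in $p(x)$, so this gives $J=O(s\log d)$ groups $\Gamma$. We use the dictionary
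\begin{equation}\label{eq:monomials}
\Phi=\Bigl\{\mathbf 1_\Gamma(x)\prod_{i\in I}x_i\ :\ \Gamma\text{ a group},\ I\subset[d],\ |I|\le D\Bigr\}.
\end{equation}

\begin{theo}\label{theo:binary}
Let $D=\lceil C_1\log^2(1/\eps)\rceil$, where $C_1$ is the constant of Theorem \ref{theo:hinge}. In addition to the Standing assumptions, suppose that $\mu$ is supported on $\{0,1\}^d$ and that $\E\,\opt\le\eps^22^{-D}$. Then the $\ell_1$-SVM over \eqref{eq:monomials}, with $R=J(2s)^D$ and $m=\lceil R^2\eps^{-2}\log(2|\Phi|)\rceil$, satisfies
\[\E\,\err(\hat h)\le C\eps .\]
It uses $(2s)^{O(\log^2(1/\eps))}\log^3d$ samples and runs in time $d^{O(\log^2(1/\eps))}$.
\end{theo}

The weights may be exponentially large, so decision lists are included. The first two parts of Remark \ref{rem:main} apply here too. The theorem rests on the following result, whose degree bound is uniform in $s$, $p$ and the weights.

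\begin{theo}\label{theo:hinge}
There is a constant $C_1$ such that the following holds with $D=\lceil C_1\log^2(1/\eps)\rceil$. Let $\xi_1,\dots,\xi_s$ be i.i.d.\ Bernoulli variables with mean $p\in[0,1]$, and let $f(\xi)=\sgn(\langle a,\xi\rangle-\theta)$. Then there is a polynomial $P$ of degree at most $D$, whose coefficients have $\ell_1$-norm at most $(2s)^D$, with
\[\E[1-f(\xi)P(\xi)]_+\le4\eps\qquad\text{and}\qquad\E P(\xi)^2\le2^D .\]
\end{theo}

For $p=1/2$, linear functions with quasi-polynomial weights are available \cite{DDFS}. The point here is that $p$ may be as small as $1/s$. Step 2 below is a version of the inverse theorems of Arak \cite{AZ} and of Tao and Vu \cite{TV}. Step 3 is a coefficient reduction in the spirit of \cite{FT}.

\begin{proof}
The cases $p\in\{0,1\}$ are trivial. Replacing $\xi$ by $1-\xi$ multiplies the coefficient norm by at most $2^{\deg P}$, so assume $0<p\le1/2$. Put $S=\langle a,\xi\rangle$.

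\emph{1. The scale.}
Decrease $\theta$ slightly, so that $f$ is unchanged and $\theta$ has distance more than some $\tau_0>0$ from all values of $S$. Let $\tau$ be the smallest number with $\tau\ge\tau_0$ and $Q(S,\tau)\ge\eps$. Then
\begin{equation}\label{e:band}
\P(|S-\theta|<\tau)\le3\eps .
\end{equation}
Indeed, the event is empty if $\tau=\tau_0$. Otherwise it is covered by three closed intervals of length less than $\tau$, each of probability less than $\eps$. Moreover, \eqref{eq:esseen} gives
\begin{equation}\label{e:rate}
p\sum_j\min\{1,a_j^2/\tau^2\}\le V_0:=C/\eps^2 .
\end{equation}

\emph{2. Structure of the weights.}
For a list $u=(u_1,\dots,u_r)$, let $\mathcal K(u)$ be the set of numbers within distance $\tau$ of some $\sum_in_iu_i$ with $n_i\in\{-1,0,1\}$. We claim that there is a list with $r=O(\log(1/\eps))$ for which $I=\{j:a_j\notin\mathcal K(u)\}$ satisfies
\begin{equation}\label{e:exc}
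p|I|\le\lambda=O(\log(1/\eps)).
\end{equation}

Let $\xi'$ be an independent copy of $\xi$. Start with the empty list and go through $j=1,\dots,s$. Call $j$ \emph{tested} if $a_j\notin\mathcal K(u)$ for the current list. Append $a_j$ to the list if $j$ is tested and $\xi_j\ne\xi_j'$. Let $r$ be the final length and $n^*$ the number of tested indices. Since $\mathcal K(u)$ grows, $|I|\le n^*$ for the final list.

By construction, the $2^r$ subset sums of the list are more than $\tau$ apart. Condition on the set $\{j:\xi_j\ne\xi_j'\}$, which determines the list, and on the $\xi_j$ whose indices were not appended. The remaining $\xi_j$ are fair independent bits. Hence $\eps\le Q(S,\tau)\le\E2^{-r}$. With $r_0=\lceil\log_2(2/\eps)\rceil$ this gives $\P(r<r_0)\ge\eps/2$.

Given the past, a tested index is appended with probability $2p(1-p)\ge p$. The exponential supermartingale gives $\E\exp(-r+pn^*/2)\le1$. For $\lambda=2r_0+2\log(4/\eps)$ we get $\P(r<r_0,\ pn^*>\lambda)\le\eps/4$. Some outcome therefore has $r<r_0$ and $pn^*\le\lambda$, and we fix its list.

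For $j\notin I$ write $a_j=\langle n_j,u\rangle+e_j$, where $n_j\in\{-1,0,1\}^r$ and $|e_j|\le\tau$. Take $n_j=0$ whenever $|a_j|\le\tau$. Put
\[N=\sum_{j\notin I}n_j\xi_j,\qquad N_0=\sum_{j\notin I,\ |a_j|>\tau}\xi_j,\qquad Y=\frac1\tau\sum_{j\notin I}e_j(\xi_j-p).\]
Then $\|N\|_\infty\le N_0$. By \eqref{e:rate}, $\E N_0\le V_0$ and $\E Y^2\le V_0$. Let $A^*=\{j\in I:\xi_j=1\}$, which is independent of $(N,N_0,Y)$. There are real numbers $b_A$, $A\subset I$, with
\[(S-\theta)/\tau=b_{A^*}+\langle u,N\rangle/\tau+Y .\]

\emph{3. Reduction of the coefficients.}
Let $B\ge4V_0$ be an integer, to be fixed below. For each $A\subset I$ there is an affine function $\ell_A$ on $\R^r$, with coefficients of modulus at most $W=(r+1)!\,(2B)^{r+1}$, such that
\[\clip_{2B}\bigl(\ell_A(z)\bigr)=\clip_{2B}\bigl(b_A+\langle u,z\rangle/\tau\bigr)\qquad\text{for all }z\in\mathbb Z^r\cap[-B,B]^r.\]
Indeed, these conditions are linear equations and inequalities in the $r+1$ coefficients, and they have a solution. The matrix has integer entries bounded by $B$, and the right-hand sides are bounded by $2B$. Cramer's rule on a minimal face of the solution set gives the bound $W$.

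Put $L_A=\ell_A(N)+Y$, an affine function of $(\xi_j)_{j\notin I}$. If $N_0\le B$ and $|Y|\le B$, then $\clip_1(L_{A^*})=\clip_1((S-\theta)/\tau)$, and so
\begin{equation}\label{e:good}
[1-fL_{A^*}]_+\le\mathbf 1\{|S-\theta|<\tau\}.
\end{equation}

\emph{4. The polynomial.}
For an integer $k$ define
\[P=\sum_{A\subset I,\ |A|\le k}\ \Bigl(\prod_{j\in A}\xi_j\Bigr)\sum_{A'\subset A}(-1)^{|A\setminus A'|}L_{A'} .\]
By M\"obius inversion, $P=L_{A^*}$ whenever $|A^*|\le k$. In all cases,
\[|P|\le3^{|A^*|}\bigl(W(1+rN_0)+|Y|\bigr).\]
By \eqref{e:exc}, $\E9^{|A^*|}\le e^{8\lambda}$. Independence then gives
\[(\E P^2)^{1/2}\le W_1:=Ce^{4\lambda}(r+1)WV_0,\qquad\log W_1=O(\log(1/\eps)\log B).\]

Let $\mathcal B$ be the event that $|A^*|>k$, or $N_0>B$, or $|Y|>B$. The inequalities of Markov and Bernstein give
\[\P(\mathcal B)\le9^{-k}e^{8\lambda}+3e^{-B/C}.\]
Take $B=\lceil C'/\eps^2\rceil$ with $C'$ large, and then $k=O(\log^2(1/\eps))$, so that $\P(\mathcal B)\le\eps^2/(1+W_1)^2$. By \eqref{e:band}, \eqref{e:good} and the Cauchy--Schwarz inequality,
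\[\E[1-fP]_+\le3\eps+(1+W_1)\,\P(\mathcal B)^{1/2}\le4\eps .\]
Finally, $\deg P\le k+1$, and the coefficients of $P$ have $\ell_1$-norm at most $(2s+1)^k(W+rsW+2s)$. Since $k$, $\log W$ and $\log W_1$ are all $O(\log^2(1/\eps))$, a large $C_1$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:binary}]
For each group $\Gamma$, pick a value $p_\Gamma$ of $p(x)$ on $\Gamma$. Let $P_\Gamma$ be the polynomial of Theorem \ref{theo:hinge} for $p_\Gamma$ and the true $(a,\theta)$. The function
\[G(x)=\sum_\Gamma\mathbf 1_\Gamma(x)\,P_\Gamma(x_{\sigma_1},\dots,x_{\sigma_s})\]
equals $G_w$ for some $w$ with $\|w\|_1\le R$.

For fixed $x\in\Gamma$, the $x_{\sigma_j}$ are i.i.d.\ Bernoulli with mean $p(x)$. Their joint law has density at most $(1+1/s)^s\le e$ with respect to the law with mean $p_\Gamma$. Averaging over $\sigma$ and then over $x$ gives $\E[1-F_\sigma G]_+\le4e\eps$ and $\E G^2\le e2^D$. Therefore
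\[\E H(w)\le4e\eps+2\,\E\bigl[|G(x)|;\,y\ne F_\sigma(x)\bigr]\le4e\eps+2\sqrt{e2^D\,\E\,\opt}\le C\eps .\]
Lemma \ref{lem:svm} gives the error bound. The bounds on samples and time follow from $|\Phi|\le J(d+1)^D$.
\end{proof}

\section{Optimality of the exponents}\label{sec:5}

A statistical query algorithm with tolerance $\tau$ chooses functions $\psi:\R^d\times\{-1,+1\}\to[-1,1]$ adaptively and receives $\E\psi(x,y)$ up to an error $\tau$. Tolerance $\tau$ corresponds to about $\tau^{-2}$ samples.

We use the following fact from \cite{DKPZ}, where $Z$ is a standard Gaussian. There is $c>0$ such that, for all small $\eps$ and $k=\lfloor c/\eps^2\rfloor$, some $g:\R\to[-1,1]$ satisfies
\[\E\,g(Z)Z^i=0\quad(0\le i<k),\qquad\E\,g(Z)\sgn(Z)\ge8\eps .\]
The next proposition combines it with the argument for sparse directions in \cite{DKS}.

\begin{prop}\label{prop:lower}
Let $\eps$ be small, $s\ge k^2$ and $d\ge s^4$. Let $\mu=\mathcal N(0,\mathrm{Id})$, $a=(1,\dots,1)$ and $\theta=0$, and let the support be a uniformly random $s$-set. Every statistical query algorithm with tolerance $2s^{-k/4}$ whose output $h$ satisfies $\E[\err(h)-\opt]_+\le\eps$, for all label laws, makes at least $\frac12d^{\sqrt s/4}-1$ queries.
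\end{prop}

\begin{proof}
Put $\tau=2s^{-k/4}$, which is at most $\eps$. For the support $S$, choose labels with $\E[y\mid x]=g_S(x):=g(s^{-1/2}\sum_{j\in S}x_j)$. Then $\opt\le1/2-4\eps$. The Hermite expansion of $g$ gives $\langle g_S,g_{S'}\rangle\le(|S\cap S'|/s)^k$ in $L_2(\mu)$. For independent supports,
\[\P(|S\cap S'|\ge\sqrt s)\le(s^2/d)^{\sqrt s}\le d^{-\sqrt s/2}.\]

Fix $\phi:\R^d\to[-1,1]$, and let $\beta$ be the probability that $\langle\phi,g_S\rangle>\tau$. If $\beta>0$, the average of $g_S$ over this event has norm at least $\tau$. Hence $\tau^2\le s^{-k/2}+d^{-\sqrt s/2}/\beta$, and $\beta\le d^{-\sqrt s/4}/3$. The same holds for $-\phi$.

Answer all $q$ queries as if $y$ were a fair sign independent of $x$. A query $\psi=\phi_0(x)+y\phi(x)$ is then answered with error $|\langle\phi,g_S\rangle|$. With probability at least $1-(q+1)d^{-\sqrt s/4}$, all answers are valid and $\langle h,g_S\rangle\le\tau$. In that case $\err(h)-\opt\ge3\eps$. This contradicts the assumption if $q+1\le\frac12d^{\sqrt s/4}$.
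\end{proof}

In this model one therefore needs $s^{\Omega(1/\eps^2)}$ samples, unless the time is $d^{\Omega(\sqrt s)}$. For $s=\lfloor d^{1/4}\rfloor$, the time is $d^{\Omega(1/\eps^2)}$ in either case. Both exponents of Theorem \ref{theo:main} match these bounds up to powers of $\log(1/\eps)$.

\section{Discussion}\label{sec:6}

On a random support, the $\ell_1$-SVM learns sparse classifiers from $O(\log d)$ points under every distribution and with arbitrary misclassifications, for fixed $s$ and $\eps$. The dependence on $s$ is polynomial for fixed $\eps$. In terms of exponents, the worst distribution is about as hard as the Gaussian one.

Several questions remain open. Our dictionaries are too large for practical use, and for correct labels we did not reach a polynomial whose degree is independent of $\eps$. We do not know whether Theorem \ref{theo:binary} extends to real features with unknown weights. We also do not know whether, for correct labels, the weights may be chosen after the support, as they may in regression \cite{CMS}. By Remark \ref{rem:main}, this is not to be expected under arbitrary misclassifications.

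\end{document}
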